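\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amscd,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Spinc}{\mathrm{Spin}^c}

\title{Integral orbifold monodromy for dual invertible polynomials
with arbitrary monomial symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

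\begin{document}
\maketitle

\begin{abstract}
W.~Ebeling and S.~M.~Gusein-Zade proved that the reduced orbifold zeta functions of
Berglund--H\"ubsch--Henningson dual pairs in $n$ variables agree up to the exponent $(-1)^n$.
Such a zeta function is the graded characteristic polynomial of a monodromy operator on an
equivariant K-group. We prove that the operators themselves are conjugate over the integers.
The invertible polynomial may have non-isolated singularities. The group may be any group of
monomial symmetries, not necessarily abelian or a semidirect product, with any discrete torsion.
In general the shift by $n$ has to be replaced by the suspension by a permutation representation.
We show that this correction is superfluous precisely when the representation is $\Spinc$,
which is strictly weaker than the known parity condition.
\end{abstract}

\section*{Introduction}
The mirror construction of P.~Berglund, T.~H\"ubsch and M.~Henningson \cite{BH1,BH2} assigns
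a dual pair $(\wt f,\wt G)$ to an invertible polynomial $f$ in $n$ variables and a group $G$ of
diagonal symmetries of $f$. W.~Ebeling and S.~M.~Gusein-Zade \cite{EG} proved that
\begin{equation}\label{old}
\ov\zeta^{\rm orb}_{\wt f,\wt G}(t)=\left(\ov\zeta^{\rm orb}_{f,G}(t)\right)^{(-1)^n},
\end{equation}
and observed that the duality interchanges the contributions of the monodromy and of the age shift.
There are refinements to Hodge numbers, in \cite{Krawitz,EGT} for isolated singularities and in
\cite{HL} in general. Discrete torsion for diagonal groups was treated in \cite{KS}.
Following a suggestion of A.~Takahashi, the construction was extended in \cite{EG-nonab} to
groups $G\rtimes S$, where $S$ permutes the variables and satisfies a parity condition.
Conjectures and partial results for these groups can be found in \cite{BI,EG-levels}.
All this concerns numerical invariants or complex vector spaces. Over the integers, an orbifold
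Milnor lattice for abelian groups and isolated singularities was defined in \cite{EG-lattice}.
T.~Milanov and C.~Zha \cite{MZ} described the Milnor lattices of the simple singularities by the
relative equivariant K-theory of the dual Milnor fibres. Mirror manifolds are expected to have
isomorphic K-groups up to a shift, see \cite{Tr}.

Here we study the orbifold monodromy operator on the group $K^*_\Gamma(\CC^n,V_f)$, where
$V_f=\{f=1\}$ and $\Gamma$ is an arbitrary group of monomial matrices preserving $f$, possibly
with discrete torsion $\psi$. We define a dual $(\wt\Gamma,\wt\psi)$ and construct an isomorphism
$$
{}^{\psi}K^*_\Gamma(\CC^n,V_f)\cong
{}^{\wt\psi}K^*_{\wt\Gamma}\bigl((\CC^n,V_{\wt f})\times(Q,Q\setminus0)\bigr)
$$
which commutes with the orbifold monodromy operators (Theorem~\ref{main}). In this formula
$Q=\RR^n$ is the permutation representation. Nothing is assumed about the singularities of $f$
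or about parities, and the torsion subgroups are included. For diagonal groups one gets
(\ref{old}) by taking characteristic polynomials. For the groups $G\rtimes S$ we then determine
when $Q$ can be replaced by a shift of the degree by $n$ (Theorem~\ref{spin}). This is so under
the parity condition, but not only then. An example shows that the restriction to monomial
matrices cannot be dropped. Hodge filtrations and Seifert forms are not considered.

The isomorphism is the slant product with a Poincar\'e bundle over a family of dual tori of
varying dimensions. This general strategy is discussed by D.~Treumann \cite{Tr}. For a single
torus we use the relation between the Poincar\'e bundle and the Baum--Connes assembly map,
which is known for crystallographic groups \cite{NPW,GT,GKT}.

\section{Invertible polynomials and dual groups}\label{sec:inv}
Let $E=(E_{ij})$ be an $n\times n$ matrix of non-negative integers with $\det E\neq0$.
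It defines an {\em invertible polynomial} $f$ and its {\em transpose} $\wt f$:
$$
f(x)=\sum_i y_i,\quad y_i=\prod_j x_j^{E_{ij}};\qquad
\wt f(z)=\sum_j\wt y_j,\quad \wt y_j=\prod_i z_i^{E_{ij}}.
$$
We put $\ee(a)=\exp(2\pi\sqrt{-1}\,a)$, componentwise for vectors, and $\one=(1,\dots,1)^T$.
The groups of diagonal symmetries
$$
G_f=\{\ee(a):Ea\in\ZZ^n\},\qquad G_{\wt f}=\{\ee(b):E^Tb\in\ZZ^n\}
$$
are in perfect duality through $\langle\ee(b),\ee(a)\rangle=\ee(b^TEa)$. The dual $\wt G$ of a
subgroup $G\subset G_f$ is its annihilator. The monodromy transformations of $V_f$ and
$V_{\wt f}$ are $g_0=\ee(E^{-1}\one)$ and $\wt g_0=\ee((E^T)^{-1}\one)$. One has
\begin{equation}\label{det}
\langle\wt g,g_0\rangle=\det\wt g,\qquad\langle\wt g_0,g\rangle=\det g.
\end{equation}

Let $S$ be a group of permutations of the variables $x_j$ preserving $f$. It permutes the
monomials $y_i$, and we let it permute the variables $z_i$ in the same way. Then $S$ preserves
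$\wt f$ and the pairing. The two actions of $S$ on $\{1,\dots,n\}$ may differ, but $E$ is an
isomorphism between the corresponding representations on $\RR^n$. We denote this representation
by $Q$ and its determinant by $\rm sgn$. Put
$$
W=G_f\rtimes S,\qquad\wt W=G_{\wt f}\rtimes S.
$$
The elements $g_0$ and $\wt g_0$ are central. If a monomial matrix preserves $f$, then its
permutation part permutes the $y_i$ and so preserves $f$ too. Hence every group of monomial
symmetries of $f$ is a subgroup of $W$ for a suitable $S$.

By a {\em $W$-algebra} we mean a separable $C^*$-algebra $B$ with an action of $W$. Let
$$
\wt B=B\rtimes G_f=\bigoplus_{g\in G_f}Bu_g,\qquad u_gbu_g^{-1}=g(b).
$$
This is a $\wt W$-algebra with the action
$$
\wt g(bu_g)=\langle\wt g,g\rangle^{-1}bu_g,\qquad\sigma(bu_g)=\sigma(b)u_{\sigma(g)}.
$$

A {\em twisted subgroup} of $W$ is a subgroup $\Gamma$ together with a class
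$\psi\in H^2(\Gamma,U(1))$, the {\em discrete torsion}. Choose a non-zero finite-dimensional
unitary projective representation $\pi$ with
$\pi(\gamma)\pi(\gamma')=\psi(\gamma,\gamma')\pi(\gamma\gamma')$ and put
$B_{\Gamma,\psi}=\Ind_\Gamma^W\End(\pi)$. These are exactly the finite-dimensional $W$-algebras
whose simple summands are permuted transitively. Their equivariant Morita equivalence classes
correspond to the conjugacy classes of twisted subgroups: $\Gamma$ is the stabilizer of a
summand, and $\psi$ is the class of its action on this summand.

\begin{definition}
The {\em dual} of $(\Gamma,\psi)$ is the twisted subgroup $(\wt\Gamma,\wt\psi)$ of $\wt W$,
defined up to conjugacy, for which $B_{\Gamma,\psi}\rtimes G_f\cong B_{\wt\Gamma,\wt\psi}$.
\end{definition}

The next lemma is a form of Takai duality \cite{Takai}. The same correspondence is known in
the theory of fusion categories, cf.\ \cite{Naidu}.

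\begin{lemma}\label{dual}
{\rm(a)} The dual exists, and the dual of $(\wt\Gamma,\wt\psi)$ is $(\Gamma,\psi)$.

{\rm(b)} Let $\psi=1$ and let $\Gamma$ project onto $S$. Put $G=\Gamma\cap G_f$ and choose
$c(\sigma)\in G_f$ with $c(\sigma)\sigma\in\Gamma$. Then
$$
\wt\Gamma=\wt G\rtimes S,\qquad
\wt\psi(\wt g\sigma,\wt g'\sigma')=\langle\sigma(\wt g'),c(\sigma)\rangle^{-1}.
$$
In particular, the dual of $(G\rtimes S,1)$ is $(\wt G\rtimes S,1)$.
\end{lemma}

\begin{proof}
(a) Let $B=B_{\Gamma,\psi}$. A $\wt W$-invariant central element of $\wt B$ lies in $B$ and
commutes with all $u_g$. It is therefore a $W$-invariant central element of $B$, that is, a
scalar. So $\wt W$ is transitive on the simple summands of $\wt B$. By Takai duality $\wt B$ is
a Morita equivalence bimodule between $\wt B\rtimes G_{\wt f}$ and $B$. It is $W$-equivariant if
$g\in G_f$ acts on it by right multiplication with $u_g^{-1}$.

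(b) Take $B=C(W/\Gamma)$. As a $G_f$-set, $W/\Gamma$ is $G_f/G$. Hence the simple summands of
$\wt B$ correspond to the characters of $G$. The summand of the trivial character is
$\End\CC[W/\Gamma]$, and its stabilizer is $\wt G\rtimes S$. The action on it is implemented by
$\pi(\wt g\sigma)=\pi(\wt g)\pi(\sigma)$, where, for $g\in G_f$,
$$
\pi(\wt g)[g\Gamma]=\langle\wt g,g\rangle^{-1}[g\Gamma],\qquad
\pi(\sigma)[g\Gamma]=[\sigma g\Gamma]=[\sigma(g)c(\sigma)^{-1}\Gamma].
$$
One has
$\pi(\sigma)\pi(\wt g')=\langle\sigma(\wt g'),c(\sigma)\rangle^{-1}\pi(\sigma(\wt g'))\pi(\sigma)$.
\end{proof}

\section{Orbifold monodromy operator}\label{sec:mon}
We use equivariant KK-theory \cite{Kasparov}, with degrees taken modulo $2$. Kasparov's descent
extends $B\mapsto\wt B$ to a functor $KK^W\to KK^{\wt W}$, $\xi\mapsto\wt\xi$, compatible with
boundary maps. The Bott class of a complex representation is an equivariant KK-equivalence.
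Applying this to $Q\times Q=Q\otimes\CC$, one sees that the tensor product with $C_0(Q)$ is an
autoequivalence of $KK^W$. The same holds for any real representation. Semialgebraic $W$-sets
have the equivariant homotopy type of finite $W$-complexes \cite{PS}.

Let $(X,*)$ be a finite pointed $W$-complex equivalent to the mapping cone of the inclusion
$V_f\subset\CC^n$. For a $W$-algebra $B$ put
$$
K^*(f;B)=K_*^W(C_0(X\setminus *)\otimes B).
$$
For $B=B_{\Gamma,\psi}$ this is the finitely generated group
${}^\psi K^*_\Gamma(\CC^n,V_f)$ defined by $\psi$-projectively equivariant vector bundles.
We denote it by $K^*(f,\Gamma,\psi)$ and omit $\psi$ if it is trivial.

The group $K^*(f;B)$ is a module over the representation ring $R(W)$, hence over $R(S)$.
Let $h$ be the pull-back by $g_0:X\to X$, and let $\delta$ be the multiplication by the
character $g\sigma\mapsto(\det g)^{-1}$ of $W$. The diagonal action of $g_0$ on
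$C_0(X\setminus*)\otimes B$ induces an inner automorphism of the crossed product by $W$, so it
is trivial on $K_*^W$. Therefore
\begin{equation}\label{hB}
h\ \text{ is the map induced by the automorphism }\ g_0:B\to B.
\end{equation}

\begin{definition}
The {\em orbifold monodromy operator} on $K^*(f;B)$ is
$\varphi=h\cdot{\det}^{-1}=h\cdot\delta\cdot{\rm sgn}$. We put
$$
\ov\zeta^{\rm orb}_{f,\Gamma,\psi}(t)=
\frac{\det\left(1-t\varphi\mid K^1(f,\Gamma,\psi)\otimes\QQ\right)}
{\det\left(1-t\varphi\mid K^0(f,\Gamma,\psi)\otimes\QQ\right)}\,.
$$
\end{definition}

\begin{lemma}\label{zeta}
For $\psi=1$ this is the reduced orbifold zeta function of \cite{EG}, namely
$$
\prod_{[\gamma]\in{\rm Conj}\,\Gamma}
\frac{\zeta_\gamma(\ee(-{\rm age}\,\gamma)\,t)}{1-\ee(-{\rm age}\,\gamma)\,t}\,,
\qquad
\zeta_\gamma(t)=\prod_q\det\left(1-tg_0^*\mid H^q_c(V_f^\gamma/C_\Gamma(\gamma);\RR)\right)^{(-1)^q}.
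$$
\end{lemma}

\begin{proof}
By \cite{AS} there is a natural decomposition
\begin{equation}\label{AS}
K^*_\Gamma(\CC^n,V_f)\otimes\CC=
\bigoplus_{[\gamma]}H^*\left((\CC^n)^\gamma,V_f^\gamma;\CC\right)^{C_\Gamma(\gamma)},
\end{equation}
in which a character acts on the summand $[\gamma]$ by its value at $\gamma$. One has
$\det\gamma=\ee({\rm age}\,\gamma)$. The exact sequence of the pair gives the formula with
$H^q$ instead of $H^q_c$. By Poincar\'e duality this makes no difference, because $V_f^\gamma$ is
a complex manifold and a real operator of finite order has the same characteristic polynomial
as its inverse.
\end{proof}

The following example shows that (\ref{AS}) loses information even for Fermat polynomials.

\begin{example}
Let $f=x_1^p+\dots+x_4^p$ with an odd prime $p$. Let $G\cong(\ZZ/p)^2$ act by four non-trivial
characters with distinct kernels $C_j$. The group $K^1(f,G)$ is the cokernel of
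$R(G)\to K^0_G(V_f)$, and it is finite by (\ref{AS}). We claim that it is not zero. The space $V_f$
is equivalent to the join of the four sets $G/C_j$. Its cells of positive dimension are free and
have dimension at most $3$, so equivariant $SU$-bundles extend from the vertices. Hence the image
of $K_G^0(V_f)$ in $\bigoplus R(C_j)$ contains $\bigoplus I(C_j)^2$, where $I(\cdot)$ is the
augmentation ideal. The preimage of this sum in $R(G)$ is $I(G)^2$. But $I(G)^2/I(G)^3$ is
generated by three elements, whereas $\bigoplus I(C_j)^2/I(C_j)^3\cong(\ZZ/p)^4$.
\end{example}

\section{Two models of the Milnor fibre}\label{sec:models}
Let $D\subset\CC$ be the closed unit disc. Consider the locally compact $W$-spaces
\begin{align*}
L_f&=\{x\in\CC^n: y_i(x)\in[0,\infty)\text{ for all }i\},\\
M_f&=\{(x,t)\in D^n\times[0,\infty)^n: y_i(x)=1\text{ whenever }t_i>0\}.
\end{align*}
Here $G_f$ fixes the coordinates $t_i$, and $S$ permutes them like the monomials.

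\begin{lemma}\label{models}
There are isomorphisms, natural for $B$ in $KK^W$,
$$
K^*(f;B)\cong K_*^W(C_0(M_f)\otimes B)\cong KK_*^W(C_0(L_f),B).
$$
\end{lemma}

\begin{proof}
For $\tau\in\CC^n$ let $\tau\cdot x$ be the point with the coordinates
$\exp((E^{-1}\tau)_j)\,x_j$. Then $y_i(\tau\cdot x)=\exp(\tau_i)y_i(x)$. Consider the following
three spaces with open covers:
\begin{align*}
A&=\{\re f>0\},& A_i&=A\cap\{\re y_i>0\};\\
O&=\textstyle\bigcup_iO_i,& O_i&=\{y_i\notin(-\infty,0]\};\\
\Lambda&=M_f\cap\{\textstyle\sum t_i=1\},& \Lambda_i&=\Lambda\cap\{t_i>0\}.
\end{align*}
The inclusion $A\to O$ and the projection $\Lambda\to O$ respect the covers. We show that they
are $W$-homotopy equivalences.

For $I\ne\emptyset$ let $A_I$, $O_I$, $\Lambda_I$ be the intersections of the members with
indices in $I$. Put $Y_I=\{y_i=1\text{ for }i\in I\}$ and $O'_I=\{\re y_i>0\text{ for }i\in I\}$.
All maps in this paragraph commute with the stabilizer of $I$. The action of the vectors $\tau$
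supported on $I$ identifies $O_I$ with $Y_I\times(\CC\setminus(-\infty,0])^I$ and $O'_I$ with the
product of $Y_I$ and half-planes. So the inclusions $Y_I\subset O'_I\subset O_I$ are equivalences.
The flow which multiplies the $y_i$, $i\in I$, by $e^s$, $s\ge0$, preserves $A_I$ and $O'_I$ and
moves every compact subset of $O'_I$ into $A_I$. So $A_I\subset O'_I$ is a weak equivalence on
all fixed point sets. By a linear homotopy in $t$, the space $\Lambda_I$ retracts onto the copy of
$Y_I\cap D^n$ over the barycentre of the face $I$. Finally, $Y_I$ is the product of an algebraic
subgroup of a torus with some $\CC^k$, and $Y_I\cap D^n$ is the product of its maximal compact
subgroup with $D^k$. So $\Lambda_I\to O_I$ is an equivalence.

For a subgroup $H\subset W$, the set $O^H$ is covered by the sets $O_I^H$ with $H$-invariant
$I\neq\emptyset$. This cover is closed under intersections, and the same holds for $A$ and $\Lambda$.
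By \cite[Corollary 4K.2]{Hatcher} the maps $A^H\to O^H\leftarrow\Lambda^H$ are weak
equivalences. The equivariant Whitehead theorem gives $A\simeq O\simeq\Lambda$.

The action of the multiples of $\one$ identifies $A$ with the product of $V_f$ and a
half-plane. The action of $\pi\sqrt{-1}\,\one$ maps $O$ onto $\CC^n\setminus L_f$. Thus
$$
V_f\simeq\Lambda\simeq\CC^n\setminus L_f.
$$
The one-point compactification $M_f^+$ is the mapping cone of $\Lambda\to D^n$. This gives the
first isomorphism.

The set $L_f$ is a closed semialgebraic cone. Apply equivariant Alexander duality
\cite[Chapter III, \S4]{LMS} to the pair formed by its intersections with the unit ball and the
unit sphere. It shows that $L_f^+$ and the mapping cone of $\CC^n\setminus L_f\subset\CC^n$ are
Spanier--Whitehead dual with respect to the representation $\CC^n$. Hence
$$
KK^W_*(C_0(L_f),B)\cong KK_*^W(C_0(\CC^n),C_0(M_f)\otimes B),
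$$
and Bott periodicity gives the second isomorphism.
\end{proof}

\section{Poincar\'e bundle}\label{sec:P}
Let $X$ be a $W$-space and $Y$ a $\wt W$-space, both locally compact and second countable. On
$X\times Y$ the group $G_f$ acts through $X$, the group $G_{\wt f}$ through $Y$, and $S$
diagonally. For an invariant locally closed subset $Z$, the crossed product $C_0(Z)\rtimes G_f$
is a $\wt W$-algebra, where $G_{\wt f}$ acts both on $Z$ and on the elements $u_g$. Put
$$
\calK^*(Z)=K_*^{\wt W}(C_0(Z)\rtimes G_f).
$$
These groups have restrictions to closed subsets, extensions by zero from open subsets, and the
usual exact sequences. A class $\kappa\in\calK^0(X\times Y)$ defines the {\em slant product}
$$
KK_*^W(C_0(X),B)\to K_*^{\wt W}(\wt B\otimes C_0(Y)),\qquad
\xi\mapsto(\wt\xi\otimes{\rm id})_*\kappa,
$$
which is natural for $B$ in $KK^W$.

From now on $Z$ is the compact set
$$
Z=\{(x,z)\in(L_f\cap D^n)\times D^n:\ \text{for each $j$, }|x_j|=1\text{ or }\wt y_j(z)=1\}.
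$$
Write $x_j=r_j\ee(\alpha_j)$ and $z_i=\rho_i\ee(\beta_i)$ with $r_j,\rho_i\ge0$ and real
$\alpha_j,\beta_i$. Let $\calP$ be the sheaf on $Z$ of the continuous functions
$\theta(r,\alpha,\rho,\beta)$ which satisfy the following conditions (we omit $r$ and $\rho$ from
the notation):
\begin{itemize}
\item[(P1)] $\theta(\alpha+a,\beta+b)=\ee(-\beta^TEa)\,\theta(\alpha,\beta)$ for $a,b\in\ZZ^n$;
\item[(P2)] where $r_j=0$, the function $\theta$ does not depend on $\alpha_j$;
\item[(P3)] where $\rho_i=0$, the function $\ee(\beta^TE\alpha)\,\theta$ does not depend on $\beta_i$.
\end{itemize}
For $g=\ee(a)\in G_f$ and $\wt g=\ee(b)\in G_{\wt f}$ put
$$
(\theta u_g)(\alpha,\beta)=\ee(\beta^TEa)\,\theta(\alpha+a,\beta),\qquad
(\wt g\theta)(\alpha,\beta)=\theta(\alpha,\beta-b).
$$
The group $S$ acts by permuting the coordinates.

\begin{lemma}\label{bundle}
The sheaf $\calP$ is a line bundle, and these operations define a class $[\calP]\in\calK^0(Z)$.
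\end{lemma}

\begin{proof}
Fix a point of $Z$. Let $J_0$ and $I_0$ be the sets of indices of its vanishing coordinates
$x_j$ and $z_i$ respectively. We work in a small neighbourhood of this point in $Z$.
For $j\in J_0$ one has $|x_j|<1$, so $\wt y_j=1$ and $(E^T\beta)_j\in\ZZ$. If $i\in I_0$ and
$E_{ij}>0$, then $|\wt y_j|<1$, so $|x_j|=1$. Hence, for $i\in I_0$, one has $y_i=1$,
$(E\alpha)_i\in\ZZ$, and $E_{ij}=0$ for all $j\in J_0$.

For $j\notin J_0$ write $\alpha_j=\alpha_j^0+a_j$, where $\alpha_j^0$ is a continuous function
of $x_j$ and $a_j\in\ZZ$. For $j\in J_0$ put $\alpha^0_j=a_j=0$. By the preceding paragraph the
function
$$
\theta_0=\ee\Bigl(-\beta^TEa-\sum_{i\in I_0}\beta_i(E\alpha^0)_i\Bigr)
$$
satisfies (P1)--(P3). It vanishes nowhere, and for every local section $\theta$ the ratio
$\theta/\theta_0$ is a continuous function of $(x,z)$. So $\calP$ is a line bundle.

By (P1) the operations do not depend on the choice of $a$ and $b$. They preserve (P1)--(P3)
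because $Ea$ and $E^Tb$ are integer vectors. One has
$\wt g(\theta u_g)=\langle\wt g,g\rangle^{-1}(\wt g\theta)u_g$. Hence the global sections form a
$\wt W$-equivariant finitely generated projective right module over $C(Z)\rtimes G_f$.
\end{proof}

Let $J\subset\{1,\dots,n\}$ be a set of indices of the variables $x_j$, and put
$I=\{i:E_{ij}=0\text{ for all }j\in J\}$. Complements are denoted by $\ov J$ and $\ov I$.
Let $S_J$ be the stabilizer of $J$, $W_J=G_f\rtimes S_J$ and $\wt W_J=G_{\wt f}\rtimes S_J$. Put
\begin{align*}
T_J&=\{x\in L_f: x_j=0\text{ for }j\in J,\ |x_j|=1\text{ for }j\notin J\},\\
\wt T_J&=\{z\in D^n:\wt y_j(z)=1\text{ for }j\in J,\ z_i=0\text{ for }i\in I\}.
\end{align*}
These are closed subgroups of $U(1)^{\ov J}$ and $U(1)^{\ov I}$, and $T_J\times\wt T_J\subset Z$.

\begin{lemma}\label{torus}
For every $W_J$-algebra $B$, the slant product with the restriction of $\calP$ to
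$T_J\times\wt T_J$ is an isomorphism
$$
KK_*^{W_J}(C(T_J),B)\to K_*^{\wt W_J}(\wt B\otimes C(\wt T_J)).
$$
\end{lemma}

\begin{proof}
The character group of $\wt T_J$ is $\Pi=\ZZ^{\ov I}/E\ZZ^J$. Put
$$
N=\{\alpha\in\RR^n:(E\alpha)_i=0\text{ for }i\in I\}/\RR^J,\qquad\Xi=\Pi\rtimes S_J.
$$
The matrix $E$ identifies $N$ with $\Pi\otimes\RR$. Let $m\in\Pi$ act on $N$ as the translation
by $E^{-1}m$. Then $\Xi$ acts on $N$ properly and cocompactly by affine maps, so $N$ is a
universal space for proper actions of $\Xi$. The formula $g(m)=\ee(E^{-1}m)$ defines
homomorphisms $\Pi\to G_f$ and $\Xi\to W_J$. One has
$$
T_J=\{\alpha\in\RR^n:(E\alpha)_i\in\ZZ\text{ for }i\in I\}/(\ZZ^n+\RR^J).
$$
Let $p:N\to T_J$ be the natural map. The sequence
\begin{equation}\label{exact}
0\to\Pi\to G_f\times N\to T_J\to0
\end{equation}
with the maps $m\mapsto(g(m)^{-1},E^{-1}m)$ and $(g,\alpha)\mapsto g\,p(\alpha)$ is exact.
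Indeed, if $Ea\in\ZZ^n$ and $a+\alpha\in\ZZ^n+\RR^J$, we may change $a$ by an integer vector so
that $a+\alpha\in\RR^J$, and then $(\ee(a),\alpha)$ is the image of $m=-Ea\in\ZZ^{\ov I}$.
Exactness at the two ends is immediate. Hence $p$ is a local homeomorphism,
$T_J=W_J\times_\Xi N$, and the stabilizers of the points of $N$ embed into $W_J$.

We first describe the target of the slant product. The $G_{\wt f}$-invariant subalgebra of
$\wt B\otimes C(\wt T_J)$ is the closed span of the elements $bU_m$, where $b\in B$ and
$U_m=u_{g(m)}z^{-m}$. It is the crossed product $B\rtimes\Pi$. Each character of $G_{\wt f}$
occurs on one of the unitary multipliers $u_g$. Therefore this subalgebra is Morita equivalent to
the crossed product by $G_{\wt f}$, and taking $G_{\wt f}$-invariants of modules gives
\begin{equation}\label{target}
K_*^{\wt W_J}(\wt B\otimes C(\wt T_J))\cong K_*^{S_J}(B\rtimes\Pi)=K_*(B\rtimes\Xi).
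\end{equation}
This isomorphism is natural for homomorphisms of $W_J$-algebras. By the universal property of
KK-theory \cite{Thomsen} it is natural for $B$ in $KK^{W_J}$.

Next we compute the image of $[\calP]$ under (\ref{target}) for $B=C(T_J)$. An invariant section
$\theta$ depends on $\beta$ only through $E^T\beta\in(\RR/\ZZ)^{\ov J}$. By (P1) its Fourier
series has the form
$$
\theta_\eta(\alpha,\beta)=\sum_{a\in\ZZ^{\ov J}}\ee(\beta^TEa)\,\eta(\alpha+a).
$$
Condition (P2) says that $\eta$ is $\RR^J$-invariant. Condition (P3) says that $\eta(\alpha)=0$
unless $(E\alpha)_i=0$ for all $i\in I$. So $\eta$ is a function on $N$. Conversely, every
$\eta\in C_c(N)$ gives an invariant section. These sections are dense, by Fej\'er's theorem and a
partition of unity on $T_J$. With $g=\ee(a_g)$, their inner product is
\begin{align}
\sum_{g\in G_f}\ov{\theta_\eta}\cdot(\theta_{\eta'}u_g^{-1})\,u_g
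&=\sum_{g,a,a'}\ee\bigl(-\beta^TE(a+a_g-a')\bigr)\,
\ov{\eta(\alpha+a)}\,\eta'(\alpha-a_g+a')\,u_g\nonumber\\
&=\sum_{m\in\Pi}p_!\bigl(\ov\eta\cdot m(\eta')\bigr)\,U_m.\label{inner}
\end{align}
Here $m=E(a+a_g-a')$, $m(\eta')(\alpha)=\eta'(\alpha-E^{-1}m)$, and $p_!$ is the sum over the
fibres of $p$. Thus the image of $[\calP]$ is the class of the completion of $C_c(N)$ with
respect to (\ref{inner}).

Let $\nu\in K_0^{S_J}(C_0(N)\rtimes\Pi)=K_0(C_0(N)\rtimes\Xi)$ be the class of the completion of
$C_c(N)$ with respect to $\sum_m\ov\eta\cdot m(\eta')\,U_m$. This is the class of the cut-off
projection. So the Baum--Connes assembly map is
$$
\mu:KK_*^\Xi(C_0(N),B)\to K_*(B\rtimes\Xi),\qquad\xi\mapsto(\xi\rtimes\Xi)_*\nu.
$$
It is an isomorphism for all $B$, since $\Xi$ is amenable \cite{HK}. The completion of $C_c(N)$
with respect to $p_!(\ov\eta\eta')$ is a Hilbert $C(T_J)$-module on which $C_0(N)$ acts by compact
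operators. It defines a class $\lambda\in KK^\Xi_0(C_0(N),C(T_J))$. The multiplication of functions
on $N$ is an isometry from the module representing $(\lambda\rtimes\Xi)_*\nu$ onto the module
given by (\ref{inner}). Hence the slant product is the composition of $\mu$ with the map
$$
\lambda^*:KK_*^{W_J}(C(T_J),B)\to KK_*^\Xi(C(T_J),B)\to KK_*^\Xi(C_0(N),B).
$$

It remains to show that $\lambda^*$ is bijective. Take a $W_J$-equivariant triangulation of $T_J$
and lift it to $N$. The class $\lambda$ is defined in the same way over each invariant locally
closed subset of $T_J$. It is a composition of homomorphisms and a Morita equivalence which respect
the ideals given by invariant open subsets. So $\lambda^*$ is compatible with the exact sequences
of the skeleta. By (\ref{exact}), an orbit of open cells $W_J/F\times\RR^k$ has the preimage
$\Xi/F\times\RR^k$. Restriction to $F$ and to one cell identifies both KK-groups with
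$KK_*^F(C_0(\RR^k),B)$, and $\lambda^*$ with the identity. The five lemma completes the proof.
\end{proof}

\section{Orbifold monodromy operators for dual invertible polynomials}\label{sec:main}
Let $f$ be an arbitrary invertible polynomial and $S$ an arbitrary group of permutations
preserving it. The operators of Section~\ref{sec:mon} for $\wt f$ are denoted by $\wt h$,
$\wt\delta$ and $\wt\varphi$.

\begin{theorem}\label{main}
For every $W$-algebra $B$ there is an isomorphism of $R(S)$-modules
$$
\Phi:K^*(f;B)\to K^*(\wt f;\wt B\otimes C_0(Q)),
$$
natural for $B$ in $KK^W$, such that
\begin{equation}\label{operators}
\Phi h=\wt\delta\,\Phi,\qquad\Phi\delta=\wt h\,\Phi,\qquad\Phi\varphi=\wt\varphi\,\Phi.
\end{equation}
In particular, for every twisted subgroup $(\Gamma,\psi)$ of $W$ there is an isomorphism
$$
{}^{\psi}K^*_\Gamma(\CC^n,V_f)\cong
{}^{\wt\psi}K^*_{\wt\Gamma}\bigl((\CC^n,V_{\wt f})\times(Q,Q\setminus0)\bigr)
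$$
with the properties {\rm(\ref{operators})}.
\end{theorem}

\begin{proof}
Put $L=L_f$ and $M=M_{\wt f}$. For $x\in L$ and $(z,t)\in M$ let $J(x)=\{j:x_j=0\}$ and
$J(t)=\{j:t_j>0\}$. The set
$$
U=\{(x,z,t)\in L\times M:J(x)\subset J(t)\}
$$
is open, since it is given by the inequalities $s_j:=|x_j|+t_j>0$. The map
$(x,z,t)\mapsto\bigl((x_j/s_j)_j,z,(\log s_j)_j\bigr)$ is an equivariant homeomorphism
$U\to Z\times Q$. Let $\kappa\in\calK^0(U\times Q)$ be the product of $[\calP]$ with the Bott
class of $Q\times Q$. Extend it by zero to $L\times M\times Q$. The slant product with this
class is a map
$$
\Phi:KK^W_*(C_0(L),B)\to K_*^{\wt W}(\wt B\otimes C_0(M\times Q)).
$$
By Lemma~\ref{models} it has the required source and target.

To prove that $\Phi$ is bijective, we filter both spaces. Let $L_k$ and $L_{\le k}$ be the
subsets of $L$ where $|J(x)|=k$ and $|J(x)|\le k$ respectively. Define $M_k$ and $M_{\le k}$ in
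the same way by $J(t)$. Then $L_k$ is closed in $L_{\le k}$, and $M_k$ is open in $M_{\le k}$.
The intersections of $U$ with $L_k\times M_k$ and with $L_{\le k}\times M_{\le k}$ are closed in
$U$. So restriction and extension by zero turn $\kappa$ into classes $\kappa_k$ and
$\kappa_{\le k}$ on these two products. (We leave the additional factor $Q$ out of the notation.)
Let $\Phi_k$ and $\Phi_{\le k}$ be the corresponding slant products, so that $\Phi=\Phi_{\le n}$.
Write $F_*(X)=KK^W_*(C_0(X),B)$ and $F'_*(Y)=K_*^{\wt W}(\wt B\otimes C_0(Y\times Q))$.
We claim that the following diagram with exact rows commutes up to sign:
$$
\begin{CD}
F_*(L_k)@>>>F_*(L_{\le k})@>>>F_*(L_{\le k-1})@>>>F_{*+1}(L_k)\\
@VV\Phi_kV @VV\Phi_{\le k}V @VV\Phi_{\le k-1}V @VV\Phi_kV\\
F'_*(M_k)@>>>F'_*(M_{\le k})@>>>F'_*(M_{\le k-1})@>>>F'_{*+1}(M_k).
\end{CD}
$$
The set $U$ does not meet $L_k\times M_{\le k-1}$. Hence $\kappa_{\le k}$ is the extension by zero
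of a class $\kappa^\circ$ on
$$
\Omega=(L_{\le k}\times M_{\le k})\setminus(L_k\times M_{\le k-1}).
$$
The space $\Omega$ contains the disjoint closed subsets $L_k\times M_k$ and
$L_{\le k-1}\times M_{\le k-1}$, on which $\kappa^\circ$ restricts to $\kappa_k$ and
$\kappa_{\le k-1}$. So the restrictions of $\kappa_{\le k}$ to $L_k\times M_{\le k}$ and to
$L_{\le k}\times M_{\le k-1}$ are the extensions by zero of $\kappa_k$ and $\kappa_{\le k-1}$.
This proves that the first two squares commute. The complement of the two closed subsets in
$\Omega$ is $L_{\le k-1}\times M_k$. Since the pair $(\kappa_k,\kappa_{\le k-1})$ extends to
$\Omega$, its boundary vanishes:
$$
\partial_L\kappa_k+\partial_M\kappa_{\le k-1}=0\quad\text{on }L_{\le k-1}\times M_k.
$$
Here $\partial_L$ and $\partial_M$ are the boundary maps in the first and the second factor.
Up to sign, the two paths in the third square are the slant products with these two summands.
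This proves the claim. By the five lemma it suffices to show that each $\Phi_k$ is bijective.

The spaces $L_k$ and $M_k$ are the topological disjoint unions, over $|J|=k$, of
$$
L_J=\{J(x)=J\}\cong T_J\times\RR^{\ov J},\qquad
M_J=\{J(t)=J\}\cong\wt T_J\times D^I\times\RR^J.
$$
The class $\kappa_k$ is supported on $\coprod_JL_J\times M_J$. By the induction isomorphisms,
$\Phi_k$ is the direct sum, over representatives $J$ of the $S$-orbits, of the slant products
$$
KK_*^{W_J}(C_0(L_J),B)\to K_*^{\wt W_J}(\wt B\otimes C_0(M_J\times Q)).
$$
Restriction to the centre of $D^I$ does not change the target. After this restriction the class
is the external product of $\calP|_{T_J\times\wt T_J}$ and of the Bott classes of
$\RR^{\ov J}\times\RR^{\ov J}$ and $\RR^J\times\RR^J$. So the map is a composition of three
isomorphisms. The first Bott class identifies the source with
$KK_*^{W_J}(C(T_J),B\otimes C_0(\RR^{\ov J}))$. Then one applies Lemma~\ref{torus} to
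$B\otimes C_0(\RR^{\ov J})$. Finally one multiplies by the second Bott class. Hence $\Phi$ is
bijective.

The remaining statements follow from naturality. Descent sends the class of an element of $R(S)$
in $KK^W(B,B)$ to the class of the same element, so $\Phi$ is $R(S)$-linear. It sends the
automorphism $g_0$ of $B$ to the conjugation by $u_{g_0}$. By (\ref{det}), the group $\wt W$ acts
on $u_{g_0}$ through the character $\wt\delta$. Therefore left multiplication by $u_{g_0}^{-1}$
identifies the bimodule of this conjugation with the identity bimodule twisted by $\wt\delta$.
With (\ref{hB}) this gives $\Phi h=\wt\delta\Phi$. Descent sends the class of the character
$\delta$ to the automorphism $bu_g\mapsto(\det g)^{-1}bu_g$. By (\ref{det}) this is the action of
$\wt g_0$ on $\wt B$. With (\ref{hB}) for $\wt f$ this gives $\Phi\delta=\wt h\Phi$. The third
equation in (\ref{operators}) follows, since $\varphi=h\delta\,{\rm sgn}$ and ${\rm sgn}\in R(S)$.
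\end{proof}

Suppose that $S$ consists of even permutations. Let $w\in H^2(S,U(1))=H^3(S,\ZZ)$ be the class of
the projective spin representation of $S\subset SO(Q)$. It is the third integral
Stiefel--Whitney class of $Q$. The representation $Q$ is called $\Spinc$ if $S$ consists of even
permutations and $w$ is trivial.

\begin{corollary}\label{cor}
Let $S$ consist of even permutations. For every twisted subgroup $(\Gamma,\psi)$ of $W$ and
$k=0,1$ there is an $R(S)$-linear isomorphism
$$
K^k(f,\Gamma,\psi)\cong K^{k+n}(\wt f,\wt\Gamma,\wt\psi w)
$$
with the properties {\rm(\ref{operators})}. Consequently
$$
\ov\zeta^{\rm orb}_{\wt f,\wt\Gamma,\wt\psi w}(t)=
\left(\ov\zeta^{\rm orb}_{f,\Gamma,\psi}(t)\right)^{(-1)^n}.
$$
\end{corollary}

\begin{proof}
By the twisted Thom isomorphism \cite{Karoubi,Kasparov}, the algebra $C_0(Q)$ is
$KK^S$-equivalent, with a shift of the degree by $n$, to $\End(\pi)$ for a $w$-projective
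representation $\pi$. One has $B_{\wt\Gamma,\wt\psi}\otimes\End(\pi)=B_{\wt\Gamma,\wt\psi w}$.
\end{proof}

By Lemmas~\ref{dual} and \ref{zeta}, the last equation for $S=\{1\}$ and $\psi=1$ is (\ref{old}).

\begin{example}
Let $f=\wt f=x_1^3+x_2^3+x_3^3$ and $\omega=\ee(1/3)$. Let $\Gamma\cong\ZZ/9$ be generated by
$(x_1,x_2,x_3)\mapsto(\omega x_3,x_1,x_2)$. It is a non-split extension of $S=\ZZ/3$ by
$\langle g_0\rangle$. Each of the eight non-trivial elements contributes a line to (\ref{AS}), and
the identity contributes nothing. So $\ov\zeta^{\rm orb}_{f,\Gamma}(t)=(1-t)/(1-t^3)^3$.
By Lemma~\ref{dual}, the dual of this cyclic group is the non-abelian group
$(G_{\wt f}\cap{\rm SL}(3,\CC))\rtimes\ZZ/3$ of order $27$ with a non-trivial discrete torsion.
\end{example}

\begin{remark}
Theorem~\ref{main} does not extend to all finite groups of linear symmetries. The polynomial
$f=x_1^2x_2+x_2^3$ becomes $u^3+v^3$ in suitable linear coordinates. For the group generated by
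$(u,v)\mapsto(\omega u,v)$, the reduced orbifold zeta function has degree $4$. All linear symmetries
of $\wt f=z_1^2+z_1z_2^3$ are diagonal. They form a cyclic group of order $6$, so there are
neither permutations nor discrete torsion. Its subgroups of orders $1,2,3,6$ give the degrees
$-5,-4,1,-4$. Hence none of them satisfies (\ref{old}).
\end{remark}

\section{Parity condition}\label{sec:PC}
A group $S\subset S_n$ satisfies the {\em parity condition} \cite{EG-nonab} if
$\dim Q^H\equiv n\bmod2$ for all subgroups $H\subset S$. The next theorem gives the exact condition
under which the pairs $(f,G\rtimes S)$ and $(\wt f,\wt G\rtimes S)$ are dual over the integers
without any correction.

\begin{theorem}\label{spin}
For a subgroup $S\subset S_n$ the following conditions are equivalent.
\begin{itemize}
\item[{\rm(i)}] The representation $Q$ is $\Spinc$.
\item[{\rm(ii)}] For every $S$-invariant invertible polynomial $f$ and every $S$-invariant
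subgroup $G\subset G_f$ there are $R(S)$-linear isomorphisms
$$
K^k(f,G\rtimes S)\cong K^{k+n}(\wt f,\wt G\rtimes S),\qquad k=0,1,
$$
which commute with the orbifold monodromy operators.
\end{itemize}
The parity condition implies {\rm(i)} and {\rm(ii)}, but is not implied by them.
\end{theorem}

\begin{proof}
Corollary~\ref{cor} and Lemma~\ref{dual} show that (i) implies (ii).

Assume (ii), and take $f=\wt f=\sum x_j^2$ and $G=G_f$. Then $\wt G$ is trivial, and $V_{\wt f}$
retracts equivariantly onto the unit sphere of $Q$. So $K^*(\wt f,S)=K_S^*(Q)$, the K-theory with
compact support. By Theorem~\ref{main}, $K^0(f,G_f\rtimes S)\cong K^0_S(Q\times Q)\cong R(S)$.
Hence $K_S^n(Q)$ is a free $R(S)$-module of rank one. In the decomposition (\ref{AS}) of
$K_S^*(Q)\otimes\CC$, the summand $[\sigma]$ lies in degree $\dim Q^\sigma$. Therefore
$\dim Q^\sigma\equiv n\bmod2$ for all $\sigma\in S$, that is, $S$ consists of even permutations.
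Now $K_S^n(Q)$ is the group of virtual $w$-projective representations. Let $\chi$ be the character
of a free generator. It vanishes nowhere, since otherwise a non-zero class function would
annihilate it. The character of the $w$-projective regular representation equals $\chi'\chi$ for
some $\chi'\in R(S)$. It takes the value $|S|$ at the identity and vanishes elsewhere. So $\chi'$
vanishes outside the identity, and thus $|S|$ divides $\chi'(1)$. It follows that $\chi(1)=\pm1$.
Taking determinants, one sees that the order of $w$ divides the dimension of every $w$-projective
representation. So $w$ is trivial, which proves (i).

Now assume the parity condition. The two obstructions $w_1(Q)$ and $w$ have order at most $2$, so
they are detected on a Sylow $2$-subgroup. We may therefore assume that $S$ is a $2$-group. A direct
sum of $\Spinc$ representations is $\Spinc$, and we decompose $Q$ into such summands.

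Let $P$ and $P'$ be real representations of dimension $d$ whose characters are Galois conjugate
or equal. A homomorphism $S\to O(d,\CC)$ is determined up to conjugacy by its character. The
classes $w_1$ and $w_2$ are the pull-backs of the determinant and of the double cover
${\rm Pin}(d,\CC)\to O(d,\CC)$, which are defined over $\QQ$. So $P$ and $P'$ have the same $w_1$ and
$w_2$. Hence $w_1(P\oplus P')=0$, and $w_2(P\oplus P')=w_1(P)^2$ is the reduction of the integral
class $c_1(\det P\otimes\CC)$. Thus $P\oplus P'$ is $\Spinc$.

Let $P$ be a non-trivial irreducible summand of $Q$. If it is not absolutely irreducible, it has
an invariant complex structure and is $\Spinc$. Suppose that it is absolutely irreducible with an
irrational character. Its Galois conjugates are real and have the same multiplicity in $Q$. Their
number is a power of $2$ greater than $1$, so they can be arranged in pairs. It remains to show that
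an absolutely irreducible $P$ with a rational character has even multiplicity.

Such a representation has the form $\Ind_H^S\varepsilon$ with $\varepsilon:H\to\{\pm1\}$.
This goes back to P.~Roquette \cite{Roquette}, and we recall the argument. One may assume that $P$ is
faithful. If $S$ has no normal subgroup $A\cong(\ZZ/2)^2$, then it is cyclic, generalized
quaternion, semidihedral, or dihedral of order at least $16$ \cite[Theorem 5.4.10]{Gor}. Among these
groups only those of order at most $2$ have a faithful absolutely irreducible real representation
with a rational character. Otherwise $P$ is induced from an $A$-isotypic component, which is an
absolutely irreducible real representation of a proper subgroup. Its character is rational, since
the projector onto it lies in $\QQ[A]$. One concludes by induction.

As $P$ is irreducible and non-trivial, $\varepsilon\neq1$. By Frobenius reciprocity the multiplicity
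of $P$ in $Q$ is $\dim Q^{\ker\varepsilon}-\dim Q^H$, which is even. This proves (i).

Finally, let $S=(\ZZ/2)^3$ act regularly on $n=8$ variables. The total Stiefel--Whitney class of $Q$
is $\prod_{\ell\in H^1(S,\ZZ/2)}(1+\ell)$. It has no terms of degree $1$ or $2$, so (i) holds. But
$\dim Q^S=1$, so the parity condition fails.
\end{proof}

\begin{remark}
The idempotents of $R(S)\otimes\CC$ split (\ref{AS}) according to the conjugacy classes of $S$,
which are called levels in \cite{EG-levels}. The isomorphisms above are $R(S)$-linear, so after
tensoring with $\CC$ they preserve the levels. Passing to characteristic polynomials then gives the
equalities of zeta functions on each level formulated in \cite[Conjecture 2]{EG-levels}.
\end{remark}

\end{document}
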